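\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Boundedness of the Van den Bergh Square of a Graded Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[equation]{Question}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\renewcommand{\k}{\Bbbk}
\newcommand{\Sq}{\opn{Sq}}

\begin{document}

\begin{abstract}
The rigid dualizing complex of a Gorenstein algebra $A$ is the inverse of the square $\Sq_{A/\k}A$. An asymptotic form of Tachikawa's first conjecture asks whether, conversely, boundedness of this square forces a commutative algebra to be Gorenstein. We prove this for level algebras and, in characteristic other than $2$, for standard graded Cohen--Macaulay domains of regularity at most $20$. In characteristic other than $2$ we also show that a standard graded Cohen--Macaulay algebra of dimension $d$ and regularity $s$ is Gorenstein once $\opn{Ext}^i_A(\omega_A,A)=0$ for $1\le i<5s+d$. The general question is not settled.
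\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a finitely generated commutative algebra over a field $\k$. The \emph{square} of a complex of $A$-modules $M$ is
\[ \Sq_{A/\k}M:=\opn{RHom}_{A\otimes_\k A}(A,M\otimes_\k M). \]
Building on an idea of Van den Bergh \cite{VdB}, Yekutieli and Zhang \cite{YZ} derived the local part of Grothendieck duality from the \emph{rigid dualizing complex} $R_A$, a dualizing complex equipped with an isomorphism to its own square.

The square of the ring itself is harder to control. If $A$ is Gorenstein, then $\Sq_{A/\k}A$ is the inverse of $R_A$. In general it is the Grothendieck dual of $R_A\otimes^{\mrm L}_AR_A$, and an example in \cite[Section 2]{YZ} shows that this tensor product can be unbounded. This leads to the following question.

\begin{que}\label{que}
If $\Sq_{A/\k}A$ has bounded cohomology, must $A$ be Gorenstein?
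\end{que}

For an artinian algebra, the assertion that $A$ is Gorenstein when \emph{all} positive cohomology of the square vanishes is the commutative case of Tachikawa's first conjecture \cite{Ta}. Versions for noetherian rings were studied by Avramov, Buchweitz and \c{S}ega \cite{ABS}, and by Avramov and Iyengar \cite{AI}. The graded case of the conjecture is known: see Zeng \cite{Ze}, and the proof by exterior powers, in characteristic other than $2$, of Lyle, Monta\~no and Sather-Wagstaff \cite{LMS}.

Less is known when only part of the cohomology vanishes. Question \ref{que} has a positive answer for the Tor-persistent rings of \cite{AINS}, but not every ring is Tor-persistent \cite{TP}. In \cite{ABS} it was asked whether vanishing in $\dim A+1$ consecutive degrees is enough. B\"ohmler and Marczinzik \cite{BM} showed that it is not.

We study both kinds of partial vanishing for graded rings. For the rest of the introduction, $A$ is a standard graded Cohen--Macaulay $\k$-algebra of dimension $d$, with canonical module $\omega_A$. Write its Hilbert series as
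\[ \frac{h(t)}{(1-t)^d},\qquad h(t)=1+h_1t+\dots+h_st^s,\quad h_s\ne0 . \]
The integer $s$ is the Castelnuovo--Mumford regularity of $A$. The algebra is \emph{level} if $\omega_A$ is generated in a single degree. Put
\[ E^i(A):=\mrm H^{d+i}(\Sq_{A/\k}A)\cong\opn{Ext}^i_A(\omega_A,A). \]

\begin{thm}\label{thmA}
Suppose $\Sq_{A/\k}A$ has bounded cohomology.
\begin{enumerate}
\item One has $h_s=1$. In particular, if $A$ is level then it is Gorenstein.
\item If $A$ is a domain, then it is Gorenstein in each of these cases:
\begin{enumerate}
\item $h$ has no multiple complex zero off the unit circle;
\item $\opn{char}\k\ne2$, and every zero of $h$ has negative real part \textup{(}for instance, all zeros of $h$ are real\textup{)};
\item $\opn{char}\k\ne2$ and $s\le20$.
\end{enumerate}
\end{enumerate}
\end{thm}

No bound on the codimension or the multiplicity is needed. The theorem is proved in Section \ref{sec.zeros}. It answers Question \ref{que} for all standard graded rational singularities of dimension at most $21$ in characteristic $0$ (Corollary \ref{cor.rat}).

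Next we show that for graded rings a finite test in the spirit of \cite{ABS} does exist, provided its length may depend on the regularity.

\begin{thm}\label{thmB}
Suppose $A$ is not Gorenstein.
\begin{enumerate}
\item If $\opn{char}\k\ne2$, then $E^i(A)\ne0$ for some $i$ with $1\le i<5s+d$.
\item If $A$ is level, then $E^i(A)\ne0$ for some $i$ with $1\le i\le 2s+d$.
\item If $A$ is Koszul and $h_s\ge2$, then among any $3s+d$ consecutive positive integers there is an $i$ with $E^i(A)\ne0$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec.finite}. Parts (2) and (3) hold in every characteristic.

In dimension $0$ we can separate even from odd degrees and estimate the growth. The grading need not be standard here.

\begin{thm}\label{thmC}
Let $B=B_0\oplus\dots\oplus B_s$ be a finite dimensional commutative graded algebra, with $B_0=\k$ and $h_s:=\dim_\k B_s>0$.
\begin{enumerate}
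\item If $\opn{char}\k\ne2$ and $E^i(B)=0$ for all odd $i$, then $B$ is Gorenstein.
\item If $\Sq_{B/\k}B$ has unbounded cohomology, then $E^i(B)\ne0$ for infinitely many even $i$ and for infinitely many odd $i$.
\item If $h_s\ge2$, then
\[ \limsup_i\,\bigl(\dim_\k E^i(B)\bigr)^{1/i}\ge h_s^{1/s}, \]
both when $i$ runs over the even integers and when it runs over the odd integers.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec.growth}, where part (3) is also extended to degenerations of $B$, graded or not. Lyle \cite{Ly} proved that the Betti numbers of $\omega_B$ grow exponentially when $B$ is not Gorenstein. Those are the ranks of the terms of a complex computing $E^i(B)$, whereas part (3) concerns its cohomology.

Two of our tools are known: the Hilbert series formula for the Euler characteristic of $\opn{Tor}$ (see \cite{AB}), and the use of the exterior square of a free resolution, which we take from \cite{LMS}. The new step is to study the resulting rational functions arithmetically, through their integrality and the position of their poles.

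These results fall short of a full answer to Question \ref{que}, even for graded rings. Example \ref{exa.limit} shows where the method stops.

\section{Review of the Squaring Operation}\label{sec.rev}

All rings are commutative. A \emph{graded algebra} is a finitely generated $\k$-algebra $A=\bigoplus_{j\ge0}A_j$ with $A_0=\k$. It is \emph{standard} if it is generated by $A_1$. From now on the internal degree is called the \emph{weight}, to distinguish it from the homological degree.

The reduction theorem of Avramov, Iyengar, Lipman and Nayak \cite[Theorem 4.1]{AILN} gives, for a finitely generated $\k$-algebra $A$ and a complex $M$ with finitely generated total cohomology, an isomorphism
\[ \Sq_{A/\k}M\cong\opn{RHom}_A\bigl(\opn{RHom}_A(M,R_A),M\bigr). \]
Taking $M=A$ we obtain
\begin{equation}\label{eq.red}
\Sq_{A/\k}A\cong\opn{RHom}_A(R_A,A).
\end{equation}
If $A$ is a quotient of a polynomial ring $Q$ in $n$ variables, then $R_A\cong\opn{RHom}_Q(A,Q)[n]$ by \cite[Theorem 0.1]{YZ}. For a Cohen--Macaulay graded algebra of dimension $d$ this is $\omega_A[d]$. Hence $E^i(A)\cong\opn{Ext}^i_A(\omega_A,A)$, as stated in the introduction.

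For any finite dimensional algebra $B$ one has $R_B\cong\omega_B:=\opn{Hom}_\k(B,\k)$, and we write $E^i(B):=\mrm H^i(\Sq_{B/\k}B)$. Since $B\cong\opn{Hom}_\k(\omega_B,\k)$, adjunction gives
\begin{equation}\label{eq.tor}
E^i(B)\cong\opn{Hom}_\k\bigl(\opn{Tor}^B_i(\omega_B,\omega_B),\k\bigr).
\end{equation}

Now let $A$ be standard graded and Cohen--Macaulay. Extending the base field does not affect the polynomial $h$, the vanishing of $E^i(A)$, or the properties of being Gorenstein, level or Koszul. After such an extension there is a regular sequence $x_1,\dots,x_d$ of linear forms. We call $B:=A/(x_1,\dots,x_d)$ an \emph{artinian reduction} of $A$.

The Hilbert series of $B$ is $h$, and $\omega_B\cong B\otimes_A\omega_A$ up to a shift of weights \cite[Section 3.6]{BH}. So $B$ is Gorenstein, or level, exactly when $A$ is. If $A$ is Koszul then so is $B$ \cite{BF}. If $A$ is level then the socle of $B$ is $B_s$, so $A$ is Gorenstein if and only if $h_s=1$.

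\begin{lem}\label{lem.red}
Let $B$ be an artinian reduction of $A$. If $E^j(A)=0$ for $i\le j\le i+d$, then $E^i(B)=0$.
\end{lem}

\begin{proof}
Put $C_n:=A/(x_1,\dots,x_n)$. Multiplication by $x_{n+1}$ on $C_n$ yields exact sequences
\[ \opn{Ext}^j_A(\omega_A,C_n)\to\opn{Ext}^j_A(\omega_A,C_{n+1})\to\opn{Ext}^{j+1}_A(\omega_A,C_n). \]
By induction, $\opn{Ext}^j_A(\omega_A,C_n)=0$ for $i\le j\le i+d-n$. The sequence $x_1,\dots,x_d$ is regular on $\omega_A$, so $E^i(B)\cong\opn{Ext}^i_A(\omega_A,C_d)=0$.
\end{proof}

\section{Euler Series}\label{sec.euler}

Let $X$ be a complex of graded vector spaces. Assume that its total homology is finite dimensional in each weight, and zero in all sufficiently negative weights. The \emph{Euler series} of $X$ is
\[ \chi_X(t):=\sum_{i,w}(-1)^i\dim_\k\mrm H_i(X)_w\,t^w\in\mbb Z((t)). \]
If $X$ itself is finite dimensional in each weight, then $\mrm H_i(X)$ may be replaced by $X_i$ in this formula. The Euler series of a module is its Hilbert series.

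Let $B$ be a finite dimensional graded algebra, with Hilbert series $h(t)$ of degree $s$. Put $h^*(t):=t^sh(1/t)$. This polynomial is monic of degree $s$, because $h(0)=1$. We grade $\omega:=\omega_B$ by $\omega_j:=\opn{Hom}_\k(B_{s-j},\k)$, so its Hilbert series is $h^*$.

Let $F=B\otimes_\k V$ be the minimal graded free resolution of $\omega$, where $V=\bigoplus_iV_i$. Each $V_i$ is finite dimensional, and by minimality it lies in weights $\ge i$. Consider the complex
\[ T:=F\otimes_BF . \]
Its term $T_i$ lies in weights $\ge i$, so $T$ is finite dimensional in each weight. By \eqref{eq.tor} we have $\dim_\k\mrm H_i(T)=\dim_\k E^i(B)$.

The complex $T$ has the involution $\sigma(x\otimes y):=(-1)^{ij}y\otimes x$, for $x\in F_i$ and $y\in F_j$. If $\opn{char}\k\ne2$, then $T=T^+\oplus T^-$ is the sum of the eigenspaces of $\sigma$, and $\mrm H_0(T^-)\cong\bigwedge^2_B\omega$. By Nakayama's Lemma this module vanishes if and only if $\omega$ is cyclic. Thus
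\begin{equation}\label{eq.gor}
\mrm H_0(T^-)=0\quad\text{if and only if}\quad B\text{ is Gorenstein}.
\end{equation}

\begin{lem}\label{lem.euler}
One has
\[ \chi_T(t)=\frac{h^*(t)^2}{h(t)}. \]
If $\opn{char}\k\ne2$, then also
\[ 2\chi_{T^-}(t)=\frac{h^*(t)^2}{h(t)}-\frac{h(t)\,h^*(t^2)}{h(t^2)} . \]
These rational functions have no poles on the positive real axis, and the second one vanishes at $t=1$.
\end{lem}

\begin{proof}
Let $P(t):=\sum_{i,w}(-1)^i\dim_\k(V_i)_w\,t^w$. Since $F$ resolves $\omega$, we have $hP=h^*$. As a bigraded vector space $T=B\otimes_\k V\otimes_\k V$, so $\chi_T=hP^2$.

The difference $\chi_{T^+}-\chi_{T^-}$ is the generating series, by weight, of the alternating trace of $\sigma$. Choose a bihomogeneous basis of $V$. Only the tensors $v\otimes v$ contribute to the trace on $V\otimes_\k V$. If $v$ has degree $i$ and weight $w$, then $v\otimes v$ has even degree and weight $2w$, and $\sigma$ multiplies it by $(-1)^i$. Therefore $\chi_{T^+}-\chi_{T^-}=h(t)P(t^2)$. This gives the second formula.

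Finally, $h$ is positive on the positive real axis, and $h^*(1)=h(1)$.
\end{proof}

\begin{prop}\label{prop.div}
Suppose $\Sq_{B/\k}B$ has bounded cohomology. Then in $\mbb Z[t]$ one has
\begin{equation}\label{eq.div1}
h(t)\mid h^*(t)^2 .
\end{equation}
If $\opn{char}\k\ne2$, then moreover
\begin{equation}\label{eq.div2}
h(t^2)\mid h(t)\,h^*(t^2).
\end{equation}
\end{prop}

\begin{proof}
The total homology of $T$ is finite dimensional, and so is that of any direct summand. Hence $\chi_T\in\mbb Z[t]$, and when $\opn{char}\k\ne2$ also $\chi_T-2\chi_{T^-}\in\mbb Z[t]$. Now apply Lemma \ref{lem.euler}.
\end{proof}

\section{Zeros of the $h$-Polynomial}\label{sec.zeros}

The two divisibility relations hold trivially when $h=h^*$. In this section we show that otherwise they are very restrictive.

\begin{lem}\label{lem.zeros}
Let $h\in\mbb Z[t]$ be a polynomial of degree $s$, with nonnegative coefficients and $h(0)=1$. Suppose it satisfies \eqref{eq.div1}.
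\begin{enumerate}
\item The polynomial $h$ is monic.
\item If $h\ne h^*$, then $h$ has a multiple zero off the unit circle.
\item If $h\ne h^*$ and \eqref{eq.div2} holds, then $h$ has a zero with nonnegative real part, and $s\ge21$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $h$ divides a monic polynomial in $\mbb Z[t]$, and its leading coefficient is positive.

\medskip\noindent
(2) For $\alpha\in\mbb C^\times$ let $m(\alpha)$ be the order of vanishing of $h$ at $\alpha$. The order of vanishing of $h^*$ at $\alpha$ is $m(\alpha^{-1})$, so \eqref{eq.div1} says that $m(\alpha)\le2m(\alpha^{-1})$. In particular the set of zeros of $h$ is closed under inversion. Define
\[ e(\alpha):=m(\alpha)-m(\alpha^{-1}),\qquad
Z:=\{\alpha\mid e(\alpha)\ne0\},\qquad
Z_+:=\{\alpha\mid e(\alpha)>0\}. \]
The function $e$ is constant on Galois orbits, and $e(\alpha^{-1})=-e(\alpha)$. Complex conjugation shows that $e$ vanishes on the unit circle. Since $h$ and $h^*$ are distinct monic polynomials, $Z$ is nonempty, and hence so is $Z_+$. For $\alpha\in Z_+$ we have $m(\alpha)>m(\alpha^{-1})\ge1$. So every element of $Z_+$ is a multiple zero off the unit circle.

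\medskip\noindent
(3) Let $S:=\{\beta\in\mbb C^\times\mid\beta^2\in Z\}$. Comparing orders of vanishing at $\beta$ in \eqref{eq.div2} gives
\[ m(\beta)\ge e(\beta^2). \]
If $e(\beta^2)>0$, then $\beta$ is a zero of $h$. If $e(\beta^2)<0$, then $\beta^{-1}$ is a zero, and therefore so is $\beta$. Thus all elements of $S$ are zeros of $h$. Since $S$ is nonempty and $S=-S$, one of them has nonnegative real part.

Next we show that every $\alpha\in Z$ has degree at least $3$ over $\mbb Q$. By part (1) it is an algebraic unit. It is not $\pm1$, so it is irrational. Suppose it is quadratic. If its norm is $1$, then $\alpha^{-1}$ is conjugate to $\alpha$, which forces $e(\alpha)=0$. If its norm is $-1$, then its minimal polynomial is $t^2+bt-1$ for some integer $b$. This polynomial has a positive real zero, whereas $h$ has none. So both cases are impossible.

Put $z:=|Z_+|$. Then $z\ge3$, $|Z|=2z$ and $|S|=4z$. Choose $\alpha\in Z$ of largest absolute value. Then $|\alpha|>1$, so $\alpha^2\notin Z$, that is, $\alpha\in Z\setminus S$. The set $Z\setminus S$ is stable under Galois conjugation and under inversion. The Galois orbits of $\alpha$ and $\alpha^{-1}$ are disjoint, because $e$ has opposite signs on them. Hence $|Z\setminus S|\ge6$.

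Every element of $S\cup Z$ is a zero of $h$, and the $z$ elements of $Z_+$ are multiple zeros. Counting zeros with multiplicity gives
\[ s\ge|S|+|Z\setminus S|+z\ge5z+6\ge21 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thmA}}]
Let $B$ be an artinian reduction of $A$. By Lemma \ref{lem.red} its square has bounded cohomology, so Proposition \ref{prop.div} applies to $h$. Part (1) now follows from Lemma \ref{lem.zeros}(1).

In each of the three cases of part (2), Lemma \ref{lem.zeros}(2,3) shows that $h=h^*$. By Stanley's theorem \cite[Theorem 4.4]{St}, a standard graded Cohen--Macaulay domain with $h=h^*$ is Gorenstein. We apply this theorem to the original algebra $A$, before any extension of the base field.
\end{proof}

\begin{cor}\label{cor.rat}
Let $A$ be a standard graded algebra over a field of characteristic $0$, with rational singularities and $\dim A\le21$. Then $\Sq_{A/\k}A$ has bounded cohomology if and only if $A$ is Gorenstein.
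\end{cor}

\begin{proof}
The algebra $A$ is a normal Cohen--Macaulay domain, and its $a$-invariant $s-d$ is negative \cite{Fl,Wa}. So $s\le20$, and Theorem \ref{thmA}(2c) applies. The converse is immediate from \eqref{eq.red}.
\end{proof}

\begin{exa}\label{exa.limit}
The number $21$ in Lemma \ref{lem.zeros} cannot be increased. Take $p:=1+t+t^3$, so that $p^*=1+t^2+t^3$, and let
\[ h(t):=p(t)^2\,p^*(t)\,p(t^2)\,p^*(t^2). \]
This polynomial has degree $21$ and nonnegative coefficients, and $h^*/h=p^*/p\ne1$. Both \eqref{eq.div1} and \eqref{eq.div2} hold. We do not claim that $h$ comes from an algebra with bounded square. The other limitation of the method is that, for an algebra which is not a domain, the equality $h=h^*$ does not imply the Gorenstein property.
\end{exa}

\section{Nonvanishing in a Finite Range}\label{sec.finite}

In this section $B$ is a finite dimensional standard graded algebra which is not Gorenstein, so $s\ge1$. We keep the notation of Section \ref{sec.euler}.

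The socle of $B$ lies in positive weights, so $\omega$ is generated in weights $\le s-1$. The module $\mrm H_0(T)=\omega\otimes_B\omega$ is a quotient of $V_0\otimes_\k\omega$. It therefore lies in weights $\le2s-1$. If $B$ is level then $V_0$ has weight $0$, and $\mrm H_0(T)$ lies in weights $\le s$.

\begin{lem}\label{lem.cong}
Suppose $E^i(B)=0$ for $1\le i\le N$, and let $X$ be a direct summand of the graded complex $T$. Then $\chi_X\equiv\chi_{\mrm H_0(X)}\pmod{t^{N+1}}$.
\end{lem}

\begin{proof}
The module $\mrm H_i(X)$ vanishes for $1\le i\le N$. For $i>N$ it lies in weights $\ge i\ge N+1$.
\end{proof}

\begin{prop}\label{prop.finite}
\begin{enumerate}
\item If $\opn{char}\k\ne2$, then $E^i(B)\ne0$ for some $i$ with $1\le i<5s$.
\item If $B$ is level, then $E^i(B)\ne0$ for some $i$ with $1\le i\le2s$.
\item If $B$ is Koszul and $h_s\ge2$, then for every $n\ge1$ there is an $i$ with $n\le i<n+3s$ and $E^i(B)\ne0$.
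\end{enumerate}
\end{prop}

\begin{proof}
In each part we suppose that all the modules $E^i(B)$ in the stated range vanish, and derive a contradiction.

\medskip\noindent
(1) Let $\lambda(t)$ be the Hilbert series of $\mrm H_0(T^-)$. Lemmas \ref{lem.euler} and \ref{lem.cong} give
\[ h^*(t)^2\,h(t^2)-h(t)^2\,h^*(t^2)\equiv2\lambda(t)\,h(t)\,h(t^2)\pmod{t^{5s}} . \]
The left side has degree at most $4s\le5s-1$, and the right side has degree at most $(2s-1)+3s=5s-1$. So the two polynomials are equal. Evaluating at $t=1$ gives $\lambda(1)=0$, that is, $\mrm H_0(T^-)=0$. By \eqref{eq.gor} the algebra $B$ is Gorenstein.

\medskip\noindent
(2) Let $\tau(t)$ be the Hilbert series of $\mrm H_0(T)$. The same lemmas give $(h^*)^2\equiv\tau h\pmod{t^{2s+1}}$. Both sides have degree at most $2s$, so they are equal. By Lemma \ref{lem.zeros}(1) we get $h_s=1$, and $B$ is Gorenstein.

\medskip\noindent
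(3) The module $\omega$ has a filtration whose factors are copies of $\k$, placed in weights between $0$ and $s$. Since $\opn{Tor}^B_i(\k,\k)$ has weight $i$, it follows that $\mrm H_i(T)$ lies in weights between $i$ and $i+2s$.

Write $\chi_T=\sum_wc_wt^w$. Only the modules $\mrm H_i(T)$ with $w-2s\le i\le w$ contribute to $c_w$. Hence $c_w=0$ for the $s$ consecutive integers $w$ with $n+2s\le w<n+3s$. The identity $h\chi_T=(h^*)^2$ gives the recurrence
\[ c_w=-h_1c_{w-1}-\dots-h_sc_{w-s}\qquad(w>2s). \]
So $c_w=0$ for all $w\ge n+2s$. Then $\chi_T\in\mbb Z[t]$, and Lemma \ref{lem.zeros}(1) gives $h_s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thmB}}]
Apply Proposition \ref{prop.finite} to an artinian reduction $B$ of $A$. By Lemma \ref{lem.red}, if $E^i(B)\ne0$ then $E^j(A)\ne0$ for some $j$ with $i\le j\le i+d$.
\end{proof}

\section{Parity, Growth and Degenerations}\label{sec.growth}

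We shall use Pringsheim's theorem: a power series with nonnegative coefficients and radius of convergence $r$, where $0<r<\infty$, has a singularity at $t=r$. In particular, a rational power series with nonnegative coefficients and no pole on the positive real axis is a polynomial.

\begin{proof}[Proof of Theorem \textup{\ref{thmC}}]
(1) The homology of $T^-$ lies in even degrees, so $\chi_{T^-}$ has nonnegative coefficients. By Lemma \ref{lem.euler} it has no pole on the positive real axis. It is therefore a polynomial. Since it vanishes at $t=1$, it is zero. Thus $\mrm H_0(T^-)=0$, and $B$ is Gorenstein by \eqref{eq.gor}.

\medskip\noindent
(2) For $\epsilon\in\{0,1\}$ let $g_\epsilon(t)$ be the Hilbert series of the direct sum of the modules $\mrm H_i(T)$ with $i\equiv\epsilon\pmod 2$. Both series have nonnegative coefficients, and
\begin{equation}\label{eq.par}
g_0-g_1=(h^*)^2/h .
\end{equation}
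If one of them is a polynomial, then the other is rational with no pole on the positive real axis. It is then a polynomial too, and the homology of $T$ is bounded.

\medskip\noindent
(3) Let $u$ be the monic greatest common divisor of $h$ and $(h^*)^2$ in $\mbb Q[t]$. By Gauss's Lemma both $u$ and $q:=h/u$ have integer coefficients. The polynomial $q$ has leading coefficient $h_s\ge2$ and constant term $\pm1$. So its degree is between $1$ and $s$, and the product of the absolute values of its zeros is $1/h_s$. Every zero of $q$ is a pole of $\chi_T$. Hence the radius of convergence $\rho$ of $\chi_T$ satisfies
\[ 0<\rho\le h_s^{-1/s}<1 . \]

Let $r_\epsilon$ be the radius of convergence of $g_\epsilon$. By \eqref{eq.par} we have $\min(r_0,r_1)\le\rho$. We claim that $r_0=r_1$. Suppose instead that $r_\epsilon<r_{1-\epsilon}$. Then $r_\epsilon$ is finite, and $r_\epsilon\ge\min(\rho,r_{1-\epsilon})>0$. Both $g_{1-\epsilon}$ and the rational function $(h^*)^2/h$ are holomorphic near the positive real number $r_\epsilon$. So \eqref{eq.par} continues $g_\epsilon$ analytically to that point, contradicting Pringsheim's theorem. Thus $r_0=r_1\le\rho$.

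Since $\mrm H_i(T)$ lies in weights $\ge i$, for $0<x<1$ we have
\[ g_\epsilon(x)\le\sum_{i\equiv\epsilon\ (\mrm{mod}\ 2)}\dim_\k E^i(B)\,x^i . \]
The left side is infinite for $\rho<x<1$. So the series on the right has radius of convergence at most $\rho$, which proves the assertion.
\end{proof}

The last estimate passes to degenerations. These need not be graded, and the characteristic may change.

\begin{cor}
Let $\mbb K$ be a discrete valuation ring with fraction field $\k$ and residue field $\kappa$. Let $C$ be a finite flat $\mbb K$-algebra, and put $C_0:=\kappa\otimes_{\mbb K}C$. Suppose one of the local factors of $\k\otimes_{\mbb K}C$ is a graded algebra $B$ with $h_s\ge2$; for instance, a level algebra which is not Gorenstein. Then
\[ \limsup_i\,\bigl(\dim_\kappa\mrm H^i(\Sq_{C_0/\kappa}C_0)\bigr)^{1/i}\ge h_s^{1/s}, \]
both along the even integers and along the odd integers.
\end{cor}

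\begin{proof}
Let $G$ be a resolution of $\opn{Hom}_{\mbb K}(C,\mbb K)$ by finitely generated free $C$-modules. The module being resolved is free over $\mbb K$, so $\k\otimes_{\mbb K}G$ and $\kappa\otimes_{\mbb K}G$ resolve the canonical modules of the two fibers. By \eqref{eq.red}, the fibers of the complex $\opn{Hom}_C(G,C)$ compute the squares of $\k\otimes_{\mbb K}C$ and of $C_0$.

This is a complex of finitely generated free $\mbb K$-modules, and the rank of a matrix cannot increase on reduction to $\kappa$. Therefore
\[ \dim_\kappa E^i(C_0)\ge\dim_\k E^i(\k\otimes_{\mbb K}C)\ge\dim_\k E^i(B). \]
Now apply Theorem \ref{thmC}(3).
\end{proof}

\begin{thebibliography}{AILN}

\bibitem[AB]{AB} L.~L. Avramov and R.-O. Buchweitz, Lower bounds for Betti numbers, Compositio Math. \textbf{86} (1993).

\bibitem[ABS]{ABS} L.~L. Avramov, R.-O. Buchweitz and L.~M. \c{S}ega, Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa, J. Pure Appl. Algebra \textbf{201} (2005).

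\bibitem[AI]{AI} L.~L. Avramov and S.~B. Iyengar, Gorenstein algebras and Hochschild cohomology, Michigan Math. J. \textbf{57} (2008).

\bibitem[AILN]{AILN} L.~L. Avramov, S.~B. Iyengar, J. Lipman and S. Nayak, Reduction of derived Hochschild functors over commutative algebras and schemes, Adv. Math. \textbf{223} (2010).

\bibitem[AINS]{AINS} L.~L. Avramov, S.~B. Iyengar, S. Nasseh and S.~K. Sather-Wagstaff, Persistence of homology over commutative noetherian rings, arXiv:2005.10808.

\bibitem[BF]{BF} J. Backelin and R. Fr\"oberg, Koszul algebras, Veronese subrings and rings with linear resolutions, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[BM]{BM} B. B\"ohmler and R. Marczinzik, Tor and Ext vanishing results for commutative Artinian rings, arXiv:2608.09701.

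\bibitem[Fl]{Fl} H. Flenner, Rationale quasihomogene Singularit\"aten, Arch. Math. \textbf{36} (1981).

\bibitem[LMS]{LMS} J. Lyle, J. Monta\~no and K. Sather-Wagstaff, Exterior powers and Tor-persistence, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[Ly]{Ly} J. Lyle, Exponential growth of Bass numbers over local rings, arXiv:2612.28548.

\bibitem[St]{St} R.~P. Stanley, Hilbert functions of graded algebras, Adv. Math. \textbf{28} (1978).

\bibitem[Ta]{Ta} H. Tachikawa, \emph{Quasi-Frobenius Rings and Generalizations}, Lecture Notes in Math. \textbf{351}, Springer, 1973.

\bibitem[TP]{TP} \emph{Tor-persistence and the monotonicity of Betti numbers}, preprint, arXiv:2612.43054.

\bibitem[VdB]{VdB} M. Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, J. Algebra \textbf{195} (1997).

\bibitem[Wa]{Wa} K. Watanabe, Rational singularities with $k^*$-action, in \emph{Commutative Algebra (Trento, 1981)}, Dekker, 1983.

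\bibitem[YZ]{YZ} A. Yekutieli and J.~J. Zhang, Rigid dualizing complexes over commutative rings, Algebr. Represent. Theory \textbf{12} (2009).

\bibitem[Ze]{Ze} Q. Zeng, Vanishing of Hochschild's cohomologies $H^i(A\otimes A)$ and gradability of a local commutative algebra $A$, Tsukuba J. Math. \textbf{14} (1990).

\end{thebibliography}

\end{document}
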